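# Covariate Distribution Balance without Propensity Scores: The Limit Theory of Energy Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weights can be chosen to bring the covariate distribution of each treatment arm as close as possible to that of the full sample, with no propensity score model, penalty or bandwidth. We derive the limit distribution of the resulting treatment effect estimators when closeness is measured by the energy distance. In every dimension $d$ they are $\sqrt n$-consistent and asymptotically normal without bias correction, provided the outcome regressions have $d/2$ derivatives. Neither the propensity score nor the covariate density needs any smoothness. The asymptotic variance is the semiparametric efficiency bound with each inverse propensity score $1/p$ replaced by a universal function $\kappa_d(p)$. We show that $\kappa_d(p)>1/p$, compute $\kappa_1$, and prove that $\kappa_d(p)-1/p=O(d^{-1/2})$. The results cover average, distributional, quantile and local average treatment effects. With a Gaussian kernel in place of the energy distance, $\sqrt n$-consistency fails even with one covariate.

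## 1 Introduction

Randomization supports causal comparisons because it gives the treatment arms the same covariate distribution. A natural aim in an observational study is to restore this property by weighting, before any outcome is examined.

Sant'Anna, Song and Xu (2020) pursue this aim by minimizing a Cramér–von Mises distance between weighted covariate distributions. Their estimator has no tuning parameter, and one set of weights serves many estimands. However, they minimize over a parametric family of inverse propensity scores, and their limit theory requires that family to be correct, or locally so. What does distributional balance deliver by itself, once the model is dropped?

A model-free version of their projection criterion gives the *energy balancing weights* of Huling and Mak (2024). To our knowledge, the limit distribution of the resulting estimator has been unknown. Even its $\sqrt n$-consistency has rested on an assumed bound for the optimal weights. The difficulty is that there are as many free parameters as observations and nothing penalizes their size. The weights turn out not to converge to inverse propensity scores, so the usual linearization is unavailable.

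This paper supplies the limit theory. For an arbitrary propensity score bounded away from zero and one, we prove that

$$
\sqrt n\,(\widehat{ATE}-ATE)\xrightarrow{d}N\Big(0,\ \operatorname{Var}\{\mu_1(X)-\mu_0(X)\}+\sum_{a=0,1}\mathbb E\big[\sigma_a^2(X)\,\kappa_d(p_a(X))\big]\Big).
$$

Here $\mu_a$, $\sigma_a^2$ and $p_a$ are the conditional outcome mean, outcome variance and assignment probability of arm $a$. The function $\kappa_d$ depends only on the dimension. Maximal balance thus gives valid inference without a model. It is never efficient, but its loss vanishes as the dimension grows. We also give a consistent variance estimator.

The proof has three parts. First, the optimal imbalance is bounded by the length of a shortest path through the covariates. Second, this bound and nonnegativity together rule out large weights. Third, near a typical observation the optimization problem converges to a problem on a Poisson process, whose solution we prove to be unique.

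**Related literature:** The closest papers are Huling and Mak (2024), Jiang and Huling (2023), and Santra, Chen and Park (2026). They obtain $\sqrt n$-consistency under a restriction on extreme weights or with a ridge penalty, and the last recommends subsampling for inference. Chan, Yam and Zhang (2016), Wong and Chan (2018), Hirshberg, Maleki and Zubizarreta (2019) and Kallus (2020) obtain $\sqrt n$-consistent or efficient balancing estimators by using a sieve or a penalty. We study the unpenalized minimizer.

Our theorem parallels that of Abadie and Imbens (2006) for matching, whose limiting variance in general dimension was found by Chen and Han (2024). Matching has a non-negligible bias when $d\ge2$. Holzmann and Meister (2024) remove it without smoothing parameters, at the same smoothness $d/2$. They use local polynomial fits with signed weights, a density bounded below, and a target region inside the support. We need neither of the last two conditions.

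Related bounds on imbalance appear in work on positive quadrature (Hayakawa, 2026; Neumayer, Schäfer and Ullrich, 2026) and on optimal point placement (Colasanto et al., 2026). Our comparison weights combine ordering along a short path (Chazelle and Welzl, 1989) with feedback like that of the self-balancing walk (Alweiss, Liu and Sawhney, 2021). The Poisson limit follows the general strategy of Aldous and Steele (2004) and Penrose and Yukich (2003). Energies per unit volume are familiar from Sandier and Serfaty (2012).

**Organization of the paper:** Section 2 defines the weights and bounds their imbalance. Section 3 gives the large sample theory, and Section 4 extends it to endogenous treatment. Section 5 shows that the choice of distance matters. Section 6 concludes. All proofs are in the appendices.

## 2 Covariate balancing without a propensity score model

### 2.1 Background

We observe $n$ independent copies of $(Y,D,X)$, where $D\in\{0,1\}$, $X\in\mathbb R^d$ has law $P$, and $Y=Y(D)$. For $a\in\{0,1\}$, let $p_a(x)=\mathbb P(D=a\mid X=x)$. Let $\mu_a(x)$ and $\sigma^2_a(x)$ be the mean and variance of $Y$ given $D=a$ and $X=x$.

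**Assumption 1.** (a) $(Y(0),Y(1))$ is independent of $D$ given $X$. (b) For some $\varepsilon>0$, $p_a(X)\ge\varepsilon$ almost surely for $a=0,1$.

**Assumption 2.** $X$ has a bounded Lebesgue density $g$. If $d=1$, its support is bounded. If $d\ge2$, then $\mathbb E|X|^q<\infty$ for some $q>d/(d-1)$.

Write $\psi[Y]=\mathbb E[\mu_1(X)-\mu_0(X)]$. Under Assumption 1 this is the average treatment effect (ATE). Its efficiency bound (Hahn, 1998) is

$$
\operatorname{Var}\{\mu_1(X)-\mu_0(X)\}+\sum_a\mathbb E\big[\sigma_a^2(X)/p_a(X)\big].\tag{2.1}
$$

### 2.2 The energy balancing weights

For a finitely supported signed measure $\nu$ of total mass zero, define

$$
\mathcal E(\nu)=-\iint|x-y|\,\nu(dx)\nu(dy)=c\int_{|\gamma|=1}\int_{\mathbb R}\nu(\{x:\gamma'x\le t\})^2\,dt\,d\gamma .
$$

The second form, with $c$ depending on $d$, is due to Baringhaus and Franz (2004). It is the projection criterion of Sant'Anna, Song and Xu, with $dt$ replacing the empirical law of $\gamma'X$.

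Let $T_a=\{i:D_i=a\}$ and

$$
\nu_a=\sum_{i\in T_a}w_i\delta_{X_i}-\sum_{i=1}^n\delta_{X_i}.
$$

The energy balancing weights solve

$$
\min_w\ \mathcal E(\nu_1)+\mathcal E(\nu_0)\quad\text{subject to}\quad w_i\ge0,\qquad \sum_{i\in T_a}w_i=n\quad(a=0,1).\tag{2.2}
$$

The problem separates across arms and is strictly convex when the $X_i$ are distinct. From now on, $w$ and $\nu_a$ refer to its solution. An arm is empty with probability at most $(1-\varepsilon)^n$, and on that event we set all its quantities to zero. The estimator is

$$
\widehat\psi[Y]=\frac1n\sum_{i=1}^n(2D_i-1)w_iY_i .
$$

**Theorem 2.1.** *Let $L_n$ be the length of a shortest path through $X_1,\dots,X_n$. Under Assumption 1(b),*

$$
\mathbb E[\mathcal E(\nu_a)\mid X_1,\dots,X_n]\le16L_n/\varepsilon^2 .
$$

*If Assumption 2 also holds, then $\mathbb E\,\mathcal E(\nu_a)\le Cn^{1-1/d}$.*

Weighting by the true propensity score leaves an imbalance of order $n$. The gain of $n^{-1/d}$ drives the results below.

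## 3 Large sample properties

### 3.1 Asymptotic theory for the weights

Put $s=(d+1)/2$. Let $H^\beta$ be the $L^2$-Sobolev space on $\mathbb R^d$, and write $|f|_s^2=\int|\xi|^{2s}|\hat f(\xi)|^2d\xi$ and $\nu(f)=\int f\,d\nu$. Assumptions 1(b) and 2 hold throughout this subsection.

**Theorem 3.1.**

*(i) For all $A\ge1$,*

$$
\mathbb E\Big[\frac1n\sum_iw_i^2\,1\{w_i>A\}\Big]\le CA^{-1/d}.
$$

*Hence $\sup_n\mathbb E[n^{-1}\sum_iw_i^r]<\infty$ for $2\le r<2+1/d$.*

*(ii) For all $f\in L^2(P)$ and $\tilde f\in H^s$,*

$$
n^{-1}\mathbb E|\nu_a(f)|\le C\big(n^{-s/d}|\tilde f|_s+\|f-\tilde f\|_{L^2(P)}\big).
$$

*The left side tends to zero for every $f\in L^2(P)$. If $f\in H^\beta$ with $0\le\beta<s$, it is $o(n^{-\beta/d})$ and at most $Cn^{-\beta/d}\|f\|_{H^\beta}$.*

The constants depend only on $d$, $\varepsilon$, $\beta$ and the bounds in Assumption 2. The next result is the technical core of the paper.

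**Theorem 3.2.** *There is a function $\kappa_d:(0,1)\to(0,\infty)$, depending only on $d$, such that for every bounded measurable $F$,*

$$
\frac1n\sum_{i\in T_a}w_i^2F(X_i)\longrightarrow\mathbb E\big[F(X)\,\kappa_d(p_a(X))\big]\quad\text{in }L^1 .
$$

Appendix B identifies $\kappa_d(p)$ as $p\,\mathbb EW^2$, where $W$ is the weight of a typical point in the Poisson version of (2.2). This weight has mean $1/p$, but it is not constant.

**Theorem 3.3.** *For every $p\in(0,1)$:*

*(i) $\kappa_d(p)>1/p$ for every $d$;*

*(ii) $\kappa_1(p)=\dfrac1p+\dfrac{2(1-p)}3+\dfrac{(1-p)^2}{2p}$;*

*(iii) $\kappa_d(p)\le\dfrac1p+\dfrac{C}{p^2\sqrt d}$, where $C$ is an absolute constant.*

For example, $\kappa_1(1/2)=31/12$. The efficient value is $2$, and matching with one match gives $11/4$ (Abadie and Imbens, 2006).

### 3.2 Estimating treatment effects under unconfoundedness

Call $f$ *regular* if there are a constant $c$ and functions $f_n\in H^s$ such that

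$$
|f_n|_s=o(n^{1/(2d)}),\qquad \|f-c-f_n\|_{L^2(P)}=o(n^{-1/2}).
$$

Appendix A shows that either of the following is sufficient:

* $f$ agrees on the support of $X$ with an element of $H^{d/2}$;
* $X$ has all moments, and $f$ has $\lceil s\rceil$ continuous derivatives, all of polynomial growth.

The second case includes polynomial regressions with Gaussian covariates.

**Assumption 3.** (a) $\mathbb EY^2<\infty$, and $\mathbb E[|Y-\mu_D(X)|^3\mid D,X]$ is bounded. (b) $\mu_0$ and $\mu_1$ are regular.

**Theorem 3.4.** *Under Assumptions 1(b), 2 and 3(a), $\widehat\psi[Y]\to\psi[Y]$ in probability. If Assumption 3(b) also holds, then*

$$
\sqrt n\,(\widehat\psi[Y]-\psi[Y])\xrightarrow{d}N(0,V[Y]),
$$

*where*

$$
V[Y]=\operatorname{Var}\{\mu_1(X)-\mu_0(X)\}+\sum_a\mathbb E\big[\sigma_a^2(X)\kappa_d(p_a(X))\big].
$$

*Moreover, let $\hat\mu_a$ be any estimators with $n^{-1}\sum_i|\hat\mu_a(X_i)-\mu_a(X_i)|^{4d+4}\to0$ in probability. Then*

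$$
\widehat V=\frac1n\sum_i\big(\hat\mu_1(X_i)-\hat\mu_0(X_i)-\widehat\psi[Y]\big)^2+\frac1n\sum_iw_i^2\big(Y_i-\hat\mu_{D_i}(X_i)\big)^2
$$

*converges in probability to $V[Y]$.*

Wald intervals are therefore valid when $V[Y]>0$, and they do not require computing $\kappa_d$. The regressions enter only the standard error and need no rate. For bounded outcomes, averaging over the $\lceil\sqrt n\rceil$ nearest neighbours in each arm suffices, by the universal consistency theorem of Stone (1977).

By Theorem 3.3, $V[Y]$ strictly exceeds the bound (2.1) unless the outcomes are noiseless. The excess is at most $C\varepsilon^{-2}d^{-1/2}\,\mathbb E[\sigma_0^2(X)+\sigma_1^2(X)]$.

**Remark 3.1.** The exponent $d/2$ cannot be lowered. Theorem 3.1 gives the rate $n^{-1/2}$ uniformly over $H^{d/2}$-balls and over all propensity scores satisfying Assumption 1(b). Robins et al. (2009) prove the minimax lower bound $n^{-2(\alpha+\beta)/(2\alpha+2\beta+d)}$ for an $\alpha$-Hölder propensity score and a $\beta$-Hölder regression with $\alpha+\beta<d/2$. Taking $\alpha$ small shows that no estimator attains $n^{-1/2}$ uniformly when $\beta<d/2$.

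Because the weights are nonnegative, $\widehat F_a(y)=n^{-1}\sum_{i\in T_a}w_i1\{Y_i\le y\}$ is a distribution function. Let $F_a(y\mid x)=\mathbb P(Y\le y\mid D=a,X=x)$. Fix $\tau\in(0,1)$, and let $q_a$ and $\hat q_a$ be the $\tau$-quantiles of $Y(a)$ and $\widehat F_a$.

**Theorem 3.5.** *Let Assumptions 1 and 2 hold.*

*(i) If $F_0(y\mid\cdot)$ and $F_1(y\mid\cdot)$ are regular, then $\widehat F_1(y)-\widehat F_0(y)$ is $\sqrt n$-asymptotically normal around the distributional treatment effect at $y$, with variance $V[1\{Y\le y\}]$.*

*(ii) Suppose that, for each $a$, $F_a(q_a\mid\cdot)$ is regular and $y\mapsto F_a(y\mid\cdot)\in L^2(P)$ is differentiable at $q_a$, with a derivative of mean $f_a>0$. Then*

$$
\sqrt n\,\{(\hat q_1-\hat q_0)-(q_1-q_0)\}\xrightarrow{d}N\big(0,\ V[(\tau-1\{Y\le q_D\})/f_D]\big).
$$

**Remark 3.2.** The three-way version of energy balancing adds $\mathcal E(\nu_1-\nu_0)$ to (2.2). Theorems 3.1, 3.2, 3.3(i), 3.4 and 3.5 hold for it as well, with $\kappa_d$ replaced by another universal function. The end of Appendix B lists the changes to the proofs.

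## 4 Balancing when treatment is endogenous

Let $Z$ be a binary instrument satisfying the independence, exclusion, relevance and monotonicity conditions of Abadie (2003). A subscript $Z$ means that $Z$ replaces $D$ in the definitions above. The local average treatment effect is $LATE=\psi_Z[Y]/\psi_Z[D]$, with $\psi_Z[D]>0$ (Frölich, 2007). We estimate it by $\widehat{LATE}=\widehat\psi_Z[Y]/\widehat\psi_Z[D]$.

**Theorem 4.1.** *Suppose Assumptions 1(b), 2 and 3 hold with treatment $Z$ and outcome $Y-LATE\cdot D$. Then*

$$
\sqrt n\,(\widehat{LATE}-LATE)\xrightarrow{d}N\big(0,\ V_Z[Y-LATE\cdot D]/\psi_Z[D]^2\big).
$$

No model or smoothness is required for the instrument propensity score.

## 5 The choice of balance criterion

Sant'Anna, Song and Xu also propose a criterion based on characteristic functions. For $d=1$, let $t_i=\Phi(\tilde X_i)$, where $\tilde X_i$ is the studentized covariate and $\Phi$ is the standard normal distribution function. The criterion is

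$$
\sum_a\int\Big|\sum_j(w_j1\{D_j=a\}-1)e^{ivt_j}\Big|^2d\Phi(v).\tag{5.1}
$$

This is a maximum mean discrepancy with a Gaussian kernel. Tarr and Imai (2021) remark that unregularized kernel weights tend to be sparse. For (5.1), sparsity destroys the rate.

**Theorem 5.1.** *Let $d=1$, and let Assumptions 1(b) and 2 hold. Minimize (5.1) under the constraints in (2.2). With probability tending to one, some arm has at most $C\sqrt n(\log n)^{3/2}$ positive weights. If $Y$ is conditionally normal with variance bounded away from zero, the resulting estimator $\widetilde\psi$ satisfies*

$$
\mathbb P\big(|\widetilde\psi-\psi[Y]|\le n^{-1/4}/\log n\big)\to0 .
$$

This holds even in a randomized experiment with constant regression functions. Dropping the propensity score model is therefore safe for the energy distance but not for every distance that characterizes distributions.

## 6 Conclusion

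Minimizing the energy distance between covariate distributions is enough for $\sqrt n$ inference on treatment effects. It needs no propensity score model or penalty, and no more outcome smoothness than any method needs when the propensity score is unrestricted. Its cost in variance is a universal function of the propensity score and the dimension.

Several questions remain. We have no closed form for $\kappa_d$ when $d\ge2$. Theorem 3.3(iii) takes $n\to\infty$ before $d\to\infty$, and its constant is large, so it does not describe finite samples. We report no simulations, and our assumptions exclude discrete covariates. Finally, the estimator of Sant'Anna, Song and Xu allows rough outcome regressions when their model is correct. We do not know how far a smooth propensity score relaxes Assumption 3(b) for energy balancing.

## Appendix A: Balance and stability

Fix an arm $a$, call its units *active*, and write $T=T_a$ and $\nu=\nu_a$.

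Let $G_t(x)=e^{-|x|^2/t^2}$, and let $\varphi_t$ be the centred Gaussian function with $\varphi_t*\varphi_t=G_t$. Since $|x|=\pi^{-1/2}\int_0^\infty(1-G_t(x))\,dt$, we have

$$
\mathcal E(\nu)=\pi^{-1/2}\int_0^\infty\|\varphi_t*\nu\|_2^2\,dt=(2\pi)^{-d}\int m\,|\hat\nu|^2\,d\xi,\tag{A.1}
$$

where $m(\xi)=\pi^{-1/2}\int_0^\infty\hat G_t(\xi)\,dt=c_d|\xi|^{-2s}$.

### Proof of Theorem 2.1

*Step 1: the potential.* The first-order conditions give a constant $c$ such that $u(x)=-\int|x-y|\,\nu(dy)-c$ satisfies

$$
u(X_i)\ge0,\qquad w_iu(X_i)=0\qquad(i\in T).\tag{A.2}
$$

Hence $\mathcal E(\nu)=\nu(u)=-\sum_iu(X_i)$. By Cauchy–Schwarz, $|\sigma(u)|\le\mathcal E(\sigma)^{1/2}\mathcal E(\nu)^{1/2}$ for every $\sigma$ of mass zero.

*Step 2: comparison weights.* Condition on the covariates and label them along a shortest path. Put $I_j=1\{j\in T\}$ and $\pi_j=p_a(X_j)\ge\varepsilon$. Define

$$
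Q_0=1/\varepsilon,\qquad v_j=\varepsilon Q_{j-1}/\pi_j,\qquad Q_j=Q_{j-1}+1-I_jv_j .
$$

Each unit adds one to a queue, and each active unit takes a fraction of the queue as its weight. Since $\varepsilon/\pi_j\le1$, we have $Q_j\ge1$ and $v_j\ge\varepsilon$.

The partial sums $S_j=\sum_{i\le j}(I_iv_i-1)=1/\varepsilon-Q_j$ satisfy

$$
S_j=(1-\varepsilon)S_{j-1}+\Delta_j,\qquad\Delta_j=(I_j-\pi_j)v_j .
$$

The $\Delta_j$ are martingale differences, and

$$
\mathbb E\Delta_j^2\le\frac{1-\varepsilon}{\varepsilon}\big(1+\varepsilon^2\mathbb ES_{j-1}^2\big).
$$

If $\mathbb E\Delta_i^2\le2/\varepsilon$ for $i<j$, then $\mathbb ES_{j-1}^2\le2/\{\varepsilon^2(2-\varepsilon)\}$. The display then gives $\mathbb E\Delta_j^2\le2/\varepsilon$, because $(1-\varepsilon)(4-\varepsilon)\le2(2-\varepsilon)$. By induction, $\mathbb E\Delta_j^2\le2/\varepsilon$ and $\mathbb ES_j^2\le2/\varepsilon^2$ for all $j$.

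Let $\nu'=\sum_j(I_jv_j-1)\delta_{X_j}$. Summation by parts gives $\nu'=\nu''+S_n\delta_{X_n}$, where

$$
\nu''=\sum_{j<n}\Delta_j\omega_j,\qquad\omega_j=\sum_{l=j}^{n-1}(1-\varepsilon)^{l-j}(\delta_{X_l}-\delta_{X_{l+1}}).
$$

The measure $\omega_j$ is the mean of $\delta_{X_j}-\delta_{X_{(j+\Gamma)\wedge n}}$, where $\Gamma$ is geometric with $\mathbb P(\Gamma>l)=(1-\varepsilon)^l$. Convexity and $\mathcal E(\delta_x-\delta_y)=2|x-y|$ give

$$
\mathcal E(\omega_j)\le2\sum_{l=j}^{n-1}(1-\varepsilon)^{l-j}|X_l-X_{l+1}|.
$$

The $\Delta_j$ are orthogonal, so $\mathbb E\,\mathcal E(\nu'')\le4L_n/\varepsilon^2$.

*Step 3: comparison.* Since $u$ vanishes at some sample point, $|u(X_n)|\le\{2L_n\mathcal E(\nu)\}^{1/2}$. Put $\Lambda=\mathcal E(\nu'')^{1/2}+|S_n|(2L_n)^{1/2}$, so that $\mathbb E\Lambda^2\le16L_n/\varepsilon^2$. By (A.2) and $v_j\ge\varepsilon$,

$$
\mathcal E(\nu)+\varepsilon\sum_{i\in T}u(X_i)\le\nu'(u)\le\Lambda\,\mathcal E(\nu)^{1/2}.
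$$

Therefore, conditionally on the covariates,

$$
\mathbb E\,\mathcal E(\nu)\le16L_n/\varepsilon^2,\qquad\mathbb E\sum_{i\in T}u(X_i)\le4L_n/\varepsilon^3.\tag{A.3}
$$

Only the lower bound $p_a\ge\varepsilon$ for this arm was used.

*Step 4: path length.* Any $N$ points in a cube of side $\ell$ lie on a path of length at most $(1+2\sqrt d)\ell N^{1-1/d}$ (compare Few, 1955). To see this, snake through the centres of $\lfloor N^{1/d}\rfloor^d$ equal subcubes and make a detour to each point. This settles the case of bounded support.

Otherwise, let $N_j$ count the points in the $j$th dyadic shell around the origin. Joining the paths in the shells gives $L_n\le C\sum_{j\ge0}2^jN_j^{1-1/d}$. By Jensen's and Markov's inequalities,

$$
\mathbb EL_n\le Cn^{1-1/d}\sum_{j\ge0}2^{j\{1-q(1-1/d)\}}\le Cn^{1-1/d}.\qquad\blacksquare
$$

### Proof of Theorem 3.1

(i) Take a smooth $\phi$ with $1_{B(0,1)}\le\phi\le1_{B(0,2)}$, and put $\phi_\varrho=\phi(\cdot/\varrho)$. Let $M(y)$ be the total active weight in $B(y,\varrho)$, and let $N(y)$ count the sample points in $B(y,2\varrho)$. Nonnegativity gives $M(y)\le N(y)+|\phi_\varrho*\nu(y)|$. Hence

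$$
|B(0,\varrho)|\sum_{i\in T}w_i^21\{w_i>A\}\le\int M^21\{M>A\}\le4\int N^21\{N>A/2\}+4\|\phi_\varrho*\nu\|_2^2 .
$$

By (A.1), $\|\phi_\varrho*\nu\|_2^2\le C\varrho^{d-1}\mathcal E(\nu)$.

Choose $\varrho$ so that $n\|g\|_\infty|B(0,2\varrho)|=A/8$. Then $N(y)$ is binomial with mean $\lambda(y)\le A/8$, and $\int\lambda=n|B(0,2\varrho)|$. A Chernoff bound gives $\mathbb E[N(y)^21\{N(y)>A/2\}]\le C\lambda(y)e^{-A/8}$. By Theorem 2.1,

$$
\mathbb E\sum_{i\in T}w_i^21\{w_i>A\}\le Cne^{-A/8}+C\varrho^{-1}n^{1-1/d}\le CnA^{-1/d}.
$$

Integrating this tail bound gives the moment bound.

(ii) By (A.1), $|\nu(\tilde f)|\le C|\tilde f|_s\,\mathcal E(\nu)^{1/2}$. By (i) and Cauchy–Schwarz, $\mathbb E|\nu(f-\tilde f)|\le Cn\|f-\tilde f\|_{L^2(P)}$. Theorem 2.1 now gives the inequality. Convergence for $f\in L^2(P)$ follows from the density of $C_c^\infty$.

For $f\in H^\beta$, let $\tilde f$ be the part of $f$ with frequencies $|\xi|\le n^{1/d}$. Dominated convergence gives $|\tilde f|_s=o(n^{(s-\beta)/d})$ and $\|f-\tilde f\|_2=o(n^{-\beta/d})$. The same bounds hold with $o(1)$ replaced by $C\|f\|_{H^\beta}$. Since $g$ is bounded, the claims follow. $\blacksquare$

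The last paragraph, with $\beta=d/2$, proves the first sufficient condition for regularity. For the second, take $f_n(x)=f(x)\phi(x/n^b)$ with $b>0$ small. Then $|f_n|_s\le Cn^{Cb}$, while $\|f-f_n\|_{L^2(P)}$ decays faster than any power of $n$.

## Appendix B: The Poisson limit

### B.1 The stationary problem

Let $K_R=\pi^{-1/2}\int_0^RG_t\,dt$. This kernel is continuous and has Gaussian decay. Its Fourier transform is $m\theta_R$, where $\theta_R(\xi)=\theta(R|\xi|)$ and $\theta(r)\propto\int_0^rt^de^{-t^2/4}dt$. The function $\theta$ increases from $0$ to $1$. It satisfies $\theta(r)\le Cr^{2s}$, and $1-\theta$ decays faster than any power. Put $k=d+2$.

For a stationary signed random measure $\sigma$, define the energy per unit volume by

$$
e(\sigma)=\pi^{-1/2}\int_0^\infty\mathbb E\,\sigma(\varphi_t)^2\,dt,
$$

and let $e(\sigma,\sigma')$ be the associated bilinear form.

Let $\Pi$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$, whose points are independently marked active with probability $p$. Let $N$ count all points and $N_1$ the active ones. A *weighting* is a nonnegative random measure $M$ that is carried by the active points, is jointly stationary with $\Pi$, and has $e(M-N)<\infty$.

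By nonnegativity, a weighting has finite local second moments. So $\nu=M-N$ has a spectral measure $\rho_\nu$, defined by $\mathbb E\,\nu(f)^2=\int|\hat f|^2d\rho_\nu$, and $e(\nu)=\int m\,d\rho_\nu$. Finite energy forces $\rho_\nu(\{0\})=0$, so $\nu$ has mean zero. The same remarks apply to a difference of weightings.

A *solution* consists of a weighting $M$ and a continuous random function $u$, jointly stationary with $\Pi$, with the following two properties. Write $\nu=M-N$ and $b_R=u-K_R*\nu$.

* **(S1)** $u\ge0$ at the active points, and $u=0$ at the atoms of $M$.
* **(S2)** Along some sequence $R\to\infty$, the weak derivatives of order $|\alpha|=k$ satisfy $\mathbb E\int_{[0,1]^d}|\partial^\alpha b_R|^2\to0$.

Write $b_L=(K_R-K_L)*\nu+b_R$ and let $R\to\infty$. This shows that, for every $L>0$,

$$
\mathbb E\int_{[0,1]^d}|\partial^\alpha b_L|^2\le\int|\xi|^{2k}m^2(1-\theta_L)^2\,d\rho_\nu.\tag{B.1}
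$$

We assume no moments of $u$. The main point of the next lemma is that none are needed.

**Lemma B.1.** *Let $(\Pi,M,u)$ be a solution and $M'$ a weighting of $\Pi$, all jointly stationary. Then $e(M'-M,M-N)\ge0$.*

*Proof.* Put $\sigma=M'-M$. Let $B$ be the unit ball, and fix $\eta\in C_c^\infty(B)$ with $\eta\ge0$ and $\int\eta=1$. Define

$$
I_L(f)=L^{-d}\int\eta(y/L)f(y)\,\sigma(dy).
$$

By (S1), $I_L(u)\ge0$. For $1\le R\le L$, split

$$
u=K_R*\nu+(K_L-K_R)*\nu+b_L .
$$

We first record an estimate for the last two terms. Rescale by $f^L(x)=L^{-s}f(Lx)$ and $\sigma^L(f)=L^{s-d}\sigma(f(\cdot/L))$. If $\zeta\in C_c^\infty$ equals one on $B$, then

$$
|I_L(f)|=|\sigma^L(\eta f^L)|\le\|\zeta\sigma^L\|_{H^{-s}}\|\eta f^L\|_{H^s}.\tag{B.2}
$$

Any stationary measure or field $F$ with spectral measure $\rho_F$ satisfies $\mathbb E|\widehat{\zeta F}(\omega)|^2=\int|\hat\zeta(\omega-\xi)|^2\rho_F(d\xi)$. Peetre's inequality then gives, for real $t$ and any fixed $\zeta\in C_c^\infty$,

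$$
\mathbb E\|\zeta F\|_{H^t}^2\le C\int(1+|\xi|^2)^t\rho_F(d\xi).\tag{B.3}
$$

In particular,

$$
\mathbb E\|\zeta\sigma^L\|^2_{H^{-s}}\le C\int L^{2s}(1+|L\xi|^2)^{-s}\,d\rho_\sigma\le Ce(\sigma).
$$

*The first term.* By stationarity and Fubini's theorem,

$$
\mathbb EI_L(K_R*\nu)=\pi^{-1/2}\int_0^R\mathbb E[\sigma(\varphi_t)\nu(\varphi_t)]\,dt=:e_R .
$$

The variable $|I_L(K_R*\nu)|$ is at most a constant times an average, over unit cubes, of identically distributed integrable variables. It is therefore uniformly integrable in $L$.

*The second term.* Let $f=(K_L-K_R)*\nu$. We have $(\theta_L-\theta_R)^2\le\theta_L(1-\theta_R)$, and $(1+r^{-2s})\theta(r)$ is bounded. So (B.3) gives

$$
\mathbb E\|\eta f^L\|_{H^s}^2\le C\int(1+|L\xi|^{-2s})(\theta_L-\theta_R)^2m\,d\rho_\nu\le C\gamma(R),
$$

where $\gamma(R)=\int(1-\theta_R)m\,d\rho_\nu\to0$ as $R\to\infty$. By (B.2), $\mathbb E|I_L(f)|\le C\{e(\sigma)\gamma(R)\}^{1/2}$, uniformly in $L$.

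*The third term.* By stationarity, $\mathbb E\int_B(1\wedge|u^L|)\to0$. Dominated convergence and (B.1) give, as $L\to\infty$,

$$
\mathbb E\int_B|(K_L*\nu)^L|^2\le C\int|L\xi|^{-2s}\theta_L^2\,m\,d\rho_\nu\to0,
$$

$$
\mathbb E\int_B|\partial^\alpha(b_L)^L|^2\le C\int|L\xi|^{2k-2s}(1-\theta_L)^2\,m\,d\rho_\nu\to0\qquad(|\alpha|=k).
$$

By the second display and Poincaré's inequality, $(b_L)^L$ is within $o_p(1)$, in $H^k(B)$, of a polynomial of degree less than $k$. By the two preceding statements, that polynomial tends to zero in measure on $B$. Its coefficients therefore tend to zero in probability. Since $k\ge s$, (B.2) gives $I_L(b_L)\to0$ in probability.

Now $I_L(u)\ge0$ bounds the negative part of the first term by the absolute values of the other two. Let $L\to\infty$ and use uniform integrability to obtain

$$
e_R\ge-C\{e(\sigma)\gamma(R)\}^{1/2}.
$$

Letting $R\to\infty$ proves the lemma. $\blacksquare$

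### B.2 Convergence to the stationary problem

Let $h=n^{-1/d}$, and let $X_0\sim P$ be independent of the sample. We view the sample from $X_0$ at scale $h$:

* $\Pi_n$ is the marked configuration $\{(X_i-X_0)/h\}$, with counting measures $N_n$ and $N_{n,1}$;
* $M_n=\sum_{i\in T}w_i\delta_{(X_i-X_0)/h}$ and $\bar\nu_n=M_n-N_n$;
* $u_n(y)=u(X_0+hy)/h$, with $u$ as in (A.2).

Measures carry the vague topology, and functions the topology of locally uniform convergence.

**Lemma B.2.** *The sequence $(X_0,\Pi_n,M_n,u_n)$ is tight. Let $(X_0,\Pi,M,u)$ be a subsequential limit. For $P$-almost every $z$, its conditional law given $X_0=z$ is that of a solution with $\lambda=g(z)$ and $p=p_a(z)$. The average over $z$ of the energies of these solutions is at most $\|g\|_\infty\limsup_nn^{1/d-1}\mathbb E\,\mathcal E(\nu_a)$.*

*Proof.* Averaging over $X_0$ is bounded by $\|g\|_\infty/n$ times integration over the rescaled viewpoint. Rescaling divides both $\mathcal E(\nu_a)$ and $u$ by $h$. So (A.1) and (A.3) give, for every ball $B$,

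$$
\mathbb E(M_n+N_n)(B)+\mathbb E\int_Bu_n\,dN_{n,1}\le C|B|,\tag{B.4}
$$

$$
\pi^{-1/2}\int_0^\infty\mathbb E\,\bar\nu_n(\varphi_t)^2dt\le\|g\|_\infty n^{1/d-1}\mathbb E\,\mathcal E(\nu_a)\le C.\tag{B.5}
$$

For $|\alpha|=k$, the function $\partial^\alpha(u_n-K_R*\bar\nu_n)$ has Fourier transform $(i\xi)^\alpha m(1-\theta_R)\hat{\bar\nu}_n$. Since $|\xi|^{2k}m(1-\theta_R)^2\le CR^{2s-2k}$, Plancherel's theorem and the same averaging give

$$
\mathbb E\int_B|\partial^\alpha(u_n-K_R*\bar\nu_n)|^2\le CR^{2s-2k}|B|.\tag{B.6}
$$

*Tightness.* By Lebesgue's differentiation theorem, for almost every $z$, $\Pi_n$ given $X_0=z$ converges to the stated Poisson process. By (B.4), $M_n$ is tight. The bound (B.4) also controls contributions from distant points. Hence, whenever $(N_n,M_n)$ converges, $K_R*\bar\nu_n$ converges jointly with it, locally uniformly, and so does $\bar\nu_n(\varphi_t)$.

By (B.6), on any ball $B$ the function $u_n-K_1*\bar\nu_n$ is a polynomial $P_n$ of degree less than $k$ plus a remainder that is $O_p(1)$ in $H^k(B)$. Since $k>d/2$, the remainder is tight in $C(\bar B)$. Since $u_n\ge0$ at active points, (B.4) gives $\int_B|P_n|\,dN_{n,1}=O_p(1)$.

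With probability tending to one as $B$ grows, no nonzero polynomial of degree less than $k$ vanishes at all active points of $\Pi$ in $B$. On that event $P\mapsto\int_B|P|\,dN_1$ is a norm on these polynomials. Its equivalence constant with the supremum norm is almost surely continuous in the configuration. Hence the coefficients of $P_n$ are bounded outside an event of arbitrarily small probability, and $u_n$ is tight.

*Identification.* Replacing $X_0$ by $X_0+hy$ translates $(\Pi_n,M_n,u_n)$ by $y$. It changes the law of $X_0$ by $o(1)$ in total variation. So the limit law is invariant under translations that leave $X_0$ fixed, and almost all its conditional laws are stationary.

The support condition on $M_n$ and the conditions (A.2) pass to the limit, which gives (S1). Fatou's lemma applied to (B.5) gives the energy bound. By lower semicontinuity, (B.6) also holds in the limit. Its right side is summable along $R=2^j$, so (S2) holds conditionally on almost every $z$. $\blacksquare$

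**Lemma B.3.** *For every $\lambda>0$ and $p\in(0,1)$, a solution exists. Its weighting $M$ is almost surely a function of $\Pi$, and this function is the same for all solutions. Every weighting $M'$ of $\Pi$ satisfies*

$$
e(M'-N)\ge e(M-N)+e(M'-M).\tag{B.7}
$$

*The weights are unchanged by dilations of $\Pi$, and $e(M-N)=\lambda^{1-1/d}e_*(p)$ with $e_*(p)\le48\sqrt d/p^2$.*

*Proof.* Apply Lemma B.2 with $X$ uniform on the unit cube and $p_a\equiv p$. This gives a solution for $\lambda=1$. By (A.3) and Step 4 of the proof of Theorem 2.1, we may take its energy to be at most $16(1+2\sqrt d)/p^2\le48\sqrt d/p^2$. Dilating space by $c$ and multiplying $u$ by $c$ maps solutions to solutions. It multiplies the intensity by $c^{-d}$ and the energy per unit volume by $c^{1-d}$.

Two stationary objects over $\Pi$ can be sampled conditionally independently given $\Pi$, and they are then jointly stationary. So Lemma B.1 applies to any weighting $M'$, and expanding the square gives (B.7).

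If $M'$ also comes from a solution, apply (B.7) in both directions. This gives $e(M'-M)=0$, so $M'=M$ almost surely. Since $M$ and $M'$ are conditionally independent given $\Pi$, both are the same function of $\Pi$. $\blacksquare$

Let $W=W_p$ be the weight of an active point added at the origin, which is the Palm version of the weights. Its law does not depend on $\lambda$. Since $M-N$ has mean zero and finite local second moments, $\mathbb EW=1/p$ and $\mathbb EW^2<\infty$. Define

$$
\kappa_d(p)=p\,\mathbb EW_p^2=1/p+p\operatorname{Var}W_p .
$$

### Proof of Theorem 3.2

Fix $A>0$, and put $\chi(w)=w^2\wedge A$ and $\kappa^A(p)=p\,\mathbb E\chi(W_p)$. Take a symmetric, continuous, compactly supported probability density $\zeta$, and let

$$
J_n=\sum_y\chi(M_n\{y\})\,\zeta(y).
$$

Let $J_n'$ be the same quantity seen from a second independent viewpoint $X_0'$. Both have bounded moments of all orders.

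In any joint subsequential limit, the two Poisson processes are independent given $(X_0,X_0')$, because $X_0\neq X_0'$ almost surely. By Lemmas B.2 and B.3, each limiting weighting is a function of its own viewpoint and its own Poisson process. The limits of $J_n$ and $J_n'$ are therefore conditionally independent. The first has conditional mean $g(X_0)\kappa^A(p_a(X_0))$, and likewise for the second.

For bounded continuous $f$, this identifies the limits of the first two moments of $\mathbb E[f(X_0)J_n\mid\text{sample}]$ and shows that its variance tends to zero. With $\zeta_h=h^{-d}\zeta(\cdot/h)$, we obtain

$$
\mathbb E[f(X_0)J_n\mid\text{sample}]=\frac1n\sum_{i\in T}\chi(w_i)\,\{\zeta_h*(fg)\}(X_i)\longrightarrow\mathbb E\big[(fg)(X)\,\kappa^A(p_a(X))\big]
$$

in $L^2$. Now $\zeta_h*(fg)\to fg$ in $L^1(P)$, and functions of the form $fg$ are dense in $L^1(P)$. Since $\chi$ and $\kappa^A$ are bounded by $A$, it follows that

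$$
\frac1n\sum_{i\in T}\chi(w_i)F(X_i)\to\mathbb E[F(X)\kappa^A(p_a(X))]\quad\text{in }L^1
$$

for every bounded measurable $F$. Finally, let $A\to\infty$, using Theorem 3.1(i) on the left and monotone convergence on the right. $\blacksquare$

The uniform design with constant $p$ expresses $\kappa_d$ as a pointwise limit of polynomials in $p$, so $\kappa_d$ is a Borel function.

**The three-way version.** Let $\mathcal Q$ be the three-way objective. Generate the potential $u_a$ of arm $a$ from $\tilde\nu_a=2\nu_a-\nu_{1-a}$. Then (A.2) holds in each arm, and $\mathcal Q=\sum_a\nu_a(u_a)$. Step 3 of the proof of Theorem 2.1 becomes

$$
\mathcal Q+\varepsilon\sum_a\sum_{i\in T_a}u_a(X_i)\le C(\Lambda_0+\Lambda_1)\,\mathcal Q^{1/2}.
$$

So (A.3) holds with other constants, and Theorem 3.1 follows as before.

A solution now consists of one pair $(M_a,u_a)$ for each mark, with $\tilde\nu_a$ in (S2). The proofs of Lemmas B.1 and B.2 are unchanged, and the former gives $e(M_a'-M_a,\tilde\nu_a)\ge0$. For two solutions, sum these inequalities over both arms and both directions. With $\sigma_a=M_a'-M_a$, this gives $e(\sigma_1)+e(\sigma_0)+e(\sigma_1-\sigma_0)\le0$, which proves uniqueness. The remaining proofs of the theorems listed in Remark 3.2 apply as written.

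## Appendix C: Proof of Theorem 3.3

Take $\lambda=1$ and write $v=\operatorname{Var}W$, so that $\kappa_d(p)=1/p+pv$.

(i) If $v=0$, then $M=N_1/p$. In that case $\mathbb E(M-N)(\varphi_t)^2=(1-p)/p$ for every $t$. The energy would be infinite, which is a contradiction.

(ii) When $d=1$, $\mathcal E(\nu)=2\int\nu((-\infty,x])^2dx$. Between consecutive active points, the cumulative weight is constant. Its optimal value is the average of the empirical counting function over that gap. These averages are increasing, so they are feasible.

Each inactive point therefore splits its unit mass between its two active neighbours by linear interpolation. This local rule passes to the Poisson limit. The two gaps adjacent to the origin are independent exponentials with rate $p$. Given their sum $\Gamma$, the weight $W$ has mean $1+(1-p)\Gamma/2$ and variance $(1-p)\Gamma/3$. Hence

$$
v=\frac{2(1-p)}{3p}+\frac{(1-p)^2}{2p^2}.
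$$

(iii) In high dimension, splitting the sample at random barely increases the energy. We use this to show that $W$ is close to an average of itself over random subsamples, and hence nearly constant.

*Step 1: splitting.* Colour the points of $\Pi$ independently and uniformly with $J=32$ colours. Solve the problem separately for each colour, and let $M^*$ be the sum of the resulting weightings. The $J$ residual measures are independent and centred, so Lemma B.3 gives

$$
e(M^*-N)=J\cdot J^{-(1-1/d)}e_*(p)=J^{1/d}e_*(p).
$$

Put $\bar M=\mathbb E[M^*\mid\Pi]$. By Jensen's inequality and (B.7),

$$
e(\bar M-M)\le e(M^*-M)\le(J^{1/d}-1)e_*(p)\le\frac{C}{p^2\sqrt d}.\tag{C.1}
$$

*Step 2: the averaged weights.* The Palm weight of $\bar M$ is $\bar W=\mathbb E[W'\mid\Pi]$, where $W'$ is the weight computed from an independent $1/J$-thinning of $\Pi$. By dilation invariance, $W'$ has the law of $W$.

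Let $\mathsf D_y$ be the add-one-point difference operator. For a square-integrable functional $F$ of a Poisson process with intensity measure $\Lambda$, put $v_j(F)=(j!)^{-1}\int(\mathbb E\mathsf D^jF)^2d\Lambda^j$. The Fock space identities (Last and Penrose, 2011) state that

$$
\operatorname{Var}F=\sum_{j\ge1}v_j(F),\qquad\mathbb E\int(\mathsf D_yF)^2\Lambda(dy)=\sum_{j\ge1}jv_j(F).
$$

An added point survives thinning with probability $1/J$, so $\mathbb E\mathsf D^j\bar W=J^{-j}\mathbb E\mathsf D^jW'$. The thinned process has intensity measure $\Lambda/J$, and therefore $v_j(\bar W)=J^{-j}v_j(W')$. With $A=\bar W-1/p$, this gives

$$
\mathbb EA^2\le v/J,\qquad\mathbb E\int(\mathsf D_yA)^2\Lambda(dy)\le v/J.\tag{C.2}
$$

*Step 3: from energy to variance.* Define

$$
\mathsf q(\sigma)=4\int_0^{1/4}\mathbb E\,\sigma(\varphi_t)^2dt\le8e(\sigma),\qquad H=4\int_0^{1/4}G_t\,dt .
$$

Then $0\le H\le H(0)=1$ and $\int H\le(\pi/16)^{d/2}\le2^{-d}$.

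If $\sigma=\sum_{y\text{ active}}a_y\delta_y$ is stationary, then $\mathsf q(\sigma)=p\,\mathbb E[a_0\sum_ya_yH(y)]$ under the Palm law. In such sums, the roles of $0$ and $y$ may be exchanged. Let $\Sigma=\sum_{y\ne0,\ y\text{ active}}H(y)$, so that $\mathbb E\Sigma^2\le2p\,2^{-d}$.

For $\sigma=M-N_1/p$, nonnegativity gives $a_y\ge-1/p$. Hence $a_0a_y\ge-(|a_0|+|a_y|)/p$, and

$$
\mathsf q(M-N_1/p)\ge pv-2\,\mathbb E[|a_0|\Sigma]\ge pv/2-4\cdot2^{-d}.\tag{C.3}
$$

For $\sigma=\bar M-N_1/p$, use $a_0a_y\le(a_0^2+a_y^2)/2$. The Mecke formula and (C.2) give

$$
\mathbb E[A^2\Sigma]=p\int H(y)\,\mathbb E(A+\mathsf D_yA)^2\,dy\le3v/J,
$$

where the added point is active. Therefore

$$
\mathsf q(\bar M-N_1/p)\le p\,\mathbb E[A^2(1+\Sigma)]\le4pv/J=pv/8.\tag{C.4}
$$

Finally, $\mathsf q(M-N_1/p)\le2\mathsf q(M-\bar M)+2\mathsf q(\bar M-N_1/p)$. Combining (C.1), (C.3) and (C.4) gives

$$
pv/4\le\frac{C}{p^2\sqrt d}+4\cdot2^{-d}.
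$$

All constants are absolute, so (iii) follows. $\blacksquare$

## Appendix D: Treatment effects

### Proof of Theorem 3.4

Let $U_i=Y_i-\mu_{D_i}(X_i)$, and let $\mathcal F_n$ be generated by the covariates and treatments. When both arms are nonempty,

$$
\widehat\psi-\psi=\frac1n\sum_i\{(\mu_1-\mu_0)(X_i)-\psi\}+\frac1n\sum_i(2D_i-1)w_iU_i+\frac{\nu_1(\mu_1)-\nu_0(\mu_0)}n .
$$

By Theorem 3.1, the second term is $O_p(n^{-1/2})$ and the third is $o_p(1)$. This proves consistency. Under Assumption 3(b), the third term is $o_p(n^{-1/2})$, because $\nu_a$ annihilates constants.

Put $r=2+2/(2d+1)$, which is below both $3$ and $2+1/d$. Given $\mathcal F_n$, the $U_i$ are independent and centred, with bounded $r$th moments. Theorem 3.1(i) gives the Lyapunov condition $n^{-r/2}\sum_iw_i^r\to0$ in probability. Theorem 3.2 gives

$$
\frac1n\sum_iw_i^2\sigma^2_{D_i}(X_i)\to V_2:=\sum_a\mathbb E[\sigma_a^2(X)\kappa_d(p_a(X))].
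$$

So the conditional characteristic function of $\sqrt n$ times the second term converges in probability to $e^{-t^2V_2/2}$. The first term is $\mathcal F_n$-measurable and obeys the ordinary central limit theorem. The two limits are therefore independent, which proves asymptotic normality.

For $\widehat V$, the inequality of von Bahr and Esseen (1965) with exponent $r/2$ gives

$$
\mathbb E\Big[\Big|\frac1n\sum_iw_i^2\{U_i^2-\sigma^2_{D_i}(X_i)\}\Big|^{r/2}\ \Big|\ \mathcal F_n\Big]\le Cn^{-r/2}\sum_iw_i^r\to0 .
$$

Since $2r/(r-2)=4d+4$, Hölder's inequality gives $n^{-1}\sum_iw_i^2(\hat\mu_{D_i}-\mu_{D_i})^2(X_i)\to0$. Cauchy–Schwarz handles the cross term, so the second sum in $\widehat V$ converges to $V_2$. The first converges to $\operatorname{Var}\{\mu_1(X)-\mu_0(X)\}$ by the law of large numbers. $\blacksquare$

### Proof of Theorem 3.5

Part (i) is Theorem 3.4 for the outcome $1\{Y\le y\}$.

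For (ii), fix $t$ and put $y_n=q_a+t/\sqrt n$. Consider $\sqrt n\{\widehat F_a(y_n)-\widehat F_a(q_a)\}$. Let $\dot F_a$ be the $L^2(P)$ derivative. By Cauchy–Schwarz and Theorem 3.1, the conditional mean given $\mathcal F_n$ is

$$
\frac tn\sum_{i\in T_a}w_i\dot F_a(X_i)+o_p(1)=tf_a+o_p(1).
$$

The conditional variance is at most $n^{-1}\sum_{i\in T_a}w_i^2|F_a(y_n\mid X_i)-F_a(q_a\mid X_i)|$. This tends to zero by Theorem 3.1(i).

Put $B_n=\sqrt n\{\tau-\widehat F_a(q_a)\}/f_a$, which is $O_p(1)$ by Theorem 3.4. For each $t$,

$$
\{\sqrt n(\hat q_a-q_a)\le t\}=\{\widehat F_a(y_n)\ge\tau\}=\{B_n\le t+o_p(1)\}.
$$

Applying this on a fine finite grid of values of $t$, as in Ghosh (1971), gives $\sqrt n(\hat q_a-q_a)=B_n+o_p(1)$. Now apply Theorem 3.4 to the outcome $(\tau-1\{Y\le q_D\})/f_D$. $\blacksquare$

### Proof of Theorem 4.1

By linearity,

$$
\widehat{LATE}-LATE=\widehat\psi_Z[Y-LATE\cdot D]/\widehat\psi_Z[D],
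$$

and $\psi_Z[Y-LATE\cdot D]=0$. Apply the normality statement of Theorem 3.4 to the numerator and its consistency statement to the denominator. $\blacksquare$

## Appendix E: Proof of Theorem 5.1

The gap between the two smallest $X_i$ is at most $x$ with probability at most $n\|g\|_\infty x$. With probability tending to one, the map from $X_i$ to $t_i$ has derivative bounded below on the convex hull of the support. So we may assume that the two smallest $t_i$ satisfy

$$
t_{(2)}-t_{(1)}\ge\gamma:=1/(n\log n).
$$

Consider the arm that does not contain the smallest unit. Let $\nu$ be its residual measure on the points $t_i$, and let $\ell$ be its number of positive weights. Its criterion is

$$
\|\nu\|^2=\iint e^{-(t-t')^2/2}\,\nu(dt)\nu(dt')=\sum_{j\ge0}\frac{\nu(t^je^{-t^2/2})^2}{j!}.
$$

*Lower bound.* Let $K=\lceil3\gamma^{-1/2}\log n\rceil$, and let $P$ be the Chebyshev polynomial of degree $K$ for the interval $[t_{(1)}+\gamma,\,2]$. Then $|P|\le1$ at every sample point except $t_{(1)}$, while

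$$
|P(t_{(1)})|\ge\tfrac12e^{K\sqrt\gamma}\ge n^3/2 .
$$

The point $t_{(1)}$ has mass $-1$ under $\nu$, and the other points have total variation at most $2n$. So $|\nu(Pe^{-t^2/2})|\ge1$ for large $n$.

The absolute values of the coefficients of $P$ sum to at most $C^K$. Hence $1\le C^K\sqrt{K!}\,\|\nu\|$, and $\|\nu\|\ge K^{-K}$ for large $n$.

*Upper bound.* As in (A.2), the potential $u(t)=\int e^{-(t-t')^2/2}\nu(dt')-c$ vanishes at the $\ell$ points of positive weight. Moreover,

$$
\|\nu\|^2=-\sum_iu(t_i)\le n\sup_{[0,1]}|u| .
$$

The Fourier representation in (5.1) and Cauchy–Schwarz give $|u^{(\ell)}|\le\|\nu\|(2^\ell\ell!)^{1/2}$. A function with $\ell$ zeros in $[0,1]$ satisfies $\sup_{[0,1]}|u|\le\sup|u^{(\ell)}|/\ell!$. Therefore $\|\nu\|\le n(2^\ell/\ell!)^{1/2}$.

Together the bounds give $\ell!/2^\ell\le n^2K^{2K}$. For large $n$ this forces $\ell\le3K=O(\sqrt n(\log n)^{3/2})$.

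By Cauchy–Schwarz, $n^{-2}\sum_iw_i^2\ge1/\ell$. Given $\mathcal F_n$, the estimator $\widetilde\psi$ is thus normal with standard deviation at least $cn^{-1/4}(\log n)^{-3/4}$. The probability that it falls in a given interval of length $2n^{-1/4}/\log n$ tends to zero. $\blacksquare$
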